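# Affine complements of hypersurfaces and nilpotent sections

Claude

*Autonomous unpublished manuscript*

## Introduction

On the quadric cone $ux=vy$ in $\mathbf C^4$, the equation $x=0$ cuts out two planes. Removing both leaves the affine variety $D(x)$. Removing only the plane $x=y=0$ leaves a variety that is not affine, because it contains the plane $u=v=0$, punctured at the origin, as a closed subset. So on a singular affine variety a hypersurface may or may not have affine complement.

Brenner's dissertation [B1] studies this phenomenon along two questions.

1) If all hypersurfaces in $\operatorname{Spec}A$ have affine complement, does the same hold in $\operatorname{Spec}A[T]$? More generally, how does the failure of this property behave under ring extensions?

2) Can the affineness of $D(\mathfrak a)$ be read off from the heights of the extensions of the ideal $\mathfrak a$?

For the first question he introduces the affine class group $\operatorname{ACl}A$ of a normal noetherian domain. It is a quotient of the divisor class group $\operatorname{Cl}A$, and it vanishes exactly when all hypersurface complements are affine. His answer is the following invariance theorem, which we take as the main theorem ([B1, 3.3.3, 3.3.4], published as [B2, Theorem 2.4, Corollary 2.5]).

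*If $A\to A'$ is a faithfully flat extension of normal noetherian domains and $\operatorname{Cl}A\to\operatorname{Cl}A'$ is surjective, then $\operatorname{ACl}A\cong\operatorname{ACl}A'$. In particular, $\operatorname{ACl}A\cong\operatorname{ACl}A[T]$.*

The substance of the theorem is the ascent and descent of coaffine divisors, those whose effective representatives all have affine complement. The only proof we know of is the one in [B1] and [B2]. For ascent, it removes the base locus and maps the remainder to a projective space over $A$. It then uses that affineness of a morphism is local on the target, that complements of affine open sets have codimension at most one, and flat base change for sections of sheaves. Descent is a separate theorem, obtained in [B1, 1.14.3] from Serre's criterion and base change in cohomology.

We replace all of this by one computation. To a divisor $D$ we attach the graded ring
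$$S(D)=\bigoplus_{n\ge0}\ L(nD)\,\big/\,L(-D)L((n+1)D),$$
where $L(D)$ is the module of sections of $D$. A section defines a hypersurface with affine complement if and only if it is nilpotent in $S(D)$, and $S(D)$ commutes with flat extensions. Ascent then holds because sums of nilpotent elements are nilpotent. Descent holds because a ring embeds in its faithfully flat extensions.

Borelli [Bo] had already shown, by means of Serre's criterion, that the members of a complete linear system with affine complement form a linear subsystem. The idea of describing such sections by a radical ideal is familiar from the irrelevant ideal of a Cox ring; see [ADHL, 1.6.3] and [W, Definition 1.3.5]. What we add is an explicit ideal that requires no finite generation of the section ring and visibly commutes with flat base change.

The paper is arranged as follows.

Chapter 1 proves two classical lemmas: the unit ideal criterion for affineness (1.1.1) and the behaviour of $L(D)$ under flat extensions (1.2.1).

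Chapter 2 proves the main theorem. Section 2.1 contains the nilpotence criterion (2.1.1) and, as its consequence, ascent and descent (2.1.2). Section 2.2 draws the formal conclusion for the affine class group (2.2.1), as Brenner does. It also applies this to polynomial rings and vector bundles (2.2.2), and shows that an individual hypersurface in $\operatorname{Spec}A[T]$ can be tested coefficient by coefficient (2.2.3).

Chapter 3 is a supplement, independent of Chapter 2. It shortens the proof of Brenner's answer to the second question (3.1.1). The gain there is more modest.

## 1 Preliminaries

Besides basic facts on divisors [Bou, Ch. VII, §1], we use three properties of a flat homomorphism $A\to A'$. It satisfies going down. Tensoring with $A'$ commutes with finite intersections of submodules. If it is faithfully flat, then $M\to M\otimes_AA'$ is injective for every $A$-module $M$.

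### 1.1 The ring of sections of an open set

The following criterion is well known; compare [H, Exercise II.2.17] and [B1, 1.4.2].

**Lemma 1.1.1.** *Let $A$ be a domain and $\mathfrak a=(f_1,\dots,f_r)$, with $r\geq1$ and all $f_i\ne0$. Put $U=D(\mathfrak a)$ and $B=\Gamma(U,\mathcal O)=\bigcap_iA_{f_i}$. Then $U$ is affine if and only if $1\in\mathfrak aB$.*

*Proof.* If $U=\operatorname{Spec}B$, then the $f_i$ generate the unit ideal of $B$, since they have no common zero on $U$.

Conversely, $A\subseteq B\subseteq A_{f_i}$ gives $B_{f_i}=A_{f_i}$. Hence $\operatorname{Spec}B\to\operatorname{Spec}A$ is an isomorphism over each $D(f_i)$, and therefore over $U$. If $1\in\mathfrak aB$, the preimage of $U$ is all of $\operatorname{Spec}B$. $\square$

### 1.2 Divisors and flat extensions

Until the end of Chapter 2, $A$ is a normal noetherian domain with quotient field $K$, and $X=\operatorname{Spec}A$. Divisors are Weil divisors, and $(q)$ denotes the divisor of $q\in K^\times$. For $D=\sum n_{\mathfrak p}\,\mathfrak p$ put
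$$L(D)=\{q\in K^\times: D+(q)\ge0\}\cup\{0\}.$$
This is a finitely generated $A$-module, and the least order of its elements at $\mathfrak p$ is $-n_{\mathfrak p}$. Products of such modules are formed in $K$. We have $L(0)=A$, $L(D)L(E)\subseteq L(D+E)$ and
$$L(D+(s))=s^{-1}L(D)\qquad(s\in K^\times).\tag{1}$$

The *complement* of an effective divisor $E$ is the open set $X-\operatorname{supp}E$. It is defined by the ideal $L(-E)$. Since $A$ is normal, a rational function is regular on it exactly when all its poles are components of $E$. Thus
$$\Gamma(X-\operatorname{supp}E,\mathcal O)=\bigcup_{n\ge0}L(nE),\tag{2}$$
and this union is increasing.

Let $A\to A'$ be a flat, hence injective, homomorphism of normal noetherian domains. Let $\pi$ be the map of spectra and $K'$ the quotient field of $A'$. If $\mathfrak P\subset A'$ is a prime of height one, then $\mathfrak p=\mathfrak P\cap A$ has height at most one, by going down. The *pull-back* $\pi^*D$ has coefficient $0$ at $\mathfrak P$ if $\mathfrak p=0$. Otherwise it has coefficient $e\,n_{\mathfrak p}$, where $v_{\mathfrak P}|_K=e\,v_{\mathfrak p}$. Pull-back is additive and preserves principal divisors, so it induces a homomorphism $\pi^*:\operatorname{Cl}A\to\operatorname{Cl}A'$.

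**Lemma 1.2.1** (cf. [Bou, Ch. VII, §1.10]). *Inside $K'$ we have $L(D)\otimes_AA'=L(D)A'=L(\pi^*D)$.*

*Proof.* The first equality holds because $L(D)\otimes_AA'$ embeds in $K\otimes_AA'\subseteq K'$.

Let $q_1,\dots,q_k$ be nonzero generators of $L(-D)$. The coefficient of $D$ at $\mathfrak p$ is $\min_iv_{\mathfrak p}(q_i)$, so the coefficient of $\pi^*D$ at $\mathfrak P$ is $\min_iv_{\mathfrak P}(q_i)$. This means
$$L(D)=\bigcap_iq_i^{-1}A,\qquad L(\pi^*D)=\bigcap_iq_i^{-1}A'.$$
Flat base change commutes with this finite intersection. $\square$

## 2 The affine class group

We first express the affineness of a complement as the nilpotence of a section, and then apply this to divisor classes. The notions coaffine, strongly coaffine, affine-trivial and affine class group are Brenner's.

### 2.1 Coaffine divisor classes

**Definition.** A divisor $D$ is *coaffine* if every effective divisor linearly equivalent to $D$ has affine complement.

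These effective divisors are the divisors $D+(s)$ with $0\ne s\in L(D)$. Consider the graded $A$-algebra $R(D)=\bigoplus_{n\ge0}L(nD)$ and the submodules
$$N_n=L(-D)\,L((n+1)D)\subseteq L(nD).$$
Since $L(mD)N_n\subseteq N_{m+n}$, their direct sum $N(D)$ is an ideal of $R(D)$. We put
$$S(D)=R(D)/N(D),$$
and regard the elements of $L(D)$ as having degree one.

**Proposition 2.1.1.** *Let $0\ne s\in L(D)$. The complement of $D+(s)$ is affine if and only if the class of $s$ in $S(D)$ is nilpotent. Hence $D$ is coaffine if and only if all elements of $S(D)_1$ are nilpotent.*

*Proof.* Put $E=D+(s)$. By 1.1.1 and (2), the complement of $E$ is affine if and only if $1\in L(-E)L((n+1)E)$ for all large $n$. By (1),
$$L(-E)\,L((n+1)E)=sL(-D)\cdot s^{-n-1}L((n+1)D)=s^{-n}N_n .$$
So the condition says that $s^n\in N_n$ for all large $n$. $\square$

**Theorem 2.1.2** ([B1, 3.2.3]). *Let $A\to A'$ be a flat homomorphism of normal noetherian domains. If $D$ is coaffine, then so is $\pi^*D$. If the homomorphism is faithfully flat, the converse holds too.*

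*Proof.* Apply 1.2.1 to the multiples of $D$. This gives $R(\pi^*D)=R(D)\otimes_AA'$ and shows that $N(\pi^*D)$ is the extension of $N(D)$. Therefore
$$S(\pi^*D)=S(D)\otimes_AA'\tag{3}$$
as graded rings.

We now use 2.1.1. If $S(D)_1$ consists of nilpotent elements, then so does its $A'$-linear span $S(\pi^*D)_1$. In the faithfully flat case $S(D)$ is a graded subring of $S(\pi^*D)$, which gives the converse. $\square$

**Example.** Let $A=k[x,y,u,v]/(ux-vy)$ over a field $k$, and let $D=V(x,y)$. With $q=v/x=u/y$, the ring of sections on the complement of $D$ is $A_x\cap A_y=k[x,y,q]$.

The module $L(nD)$ is spanned by the monomials $x^iy^jq^l$ with $l-i-j\le n$, and $N_n$ is spanned by those among them with $i+j>0$. So $S(D)$ is the polynomial ring over $k$ in the degree one classes of $1$ and $q$. In particular it is reduced.

Thus $D+(s)$ has affine complement exactly when $s$, as a polynomial in $x,y,q$, vanishes for $x=y=0$. The sections $s=1$ and $s=x$ recover the two cases described in the introduction.

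### 2.2 Affine-trivial divisors and the invariance theorem

Call a divisor class $c$ *strongly coaffine* if $nc$ is coaffine for all $n\in\mathbf Z$. This is property (K) of [B1, 3.3]. There $nc$ is also allowed to be trivial, which makes no difference on an affine scheme, since the trivial class is coaffine. Let $C(A)\subseteq\operatorname{Cl}A$ be the set of strongly coaffine classes.

**Definition.** A class $d$ is *affine-trivial* if $d+C(A)\subseteq C(A)$. Since $C(A)=-C(A)$, the affine-trivial classes form a subgroup $G(A)$. The *affine class group* is $\operatorname{ACl}A=\operatorname{Cl}A/G(A)$.

As $0\in C(A)$, we have $G(A)\subseteq C(A)$. Hence $\operatorname{ACl}A=0$ is equivalent to $C(A)=\operatorname{Cl}A$, that is, to the affineness of all hypersurface complements in $X$.

**Theorem 2.2.1** ([B1, 3.3.3]). *Let $A\to A'$ be a faithfully flat homomorphism of normal noetherian domains such that $\pi^*:\operatorname{Cl}A\to\operatorname{Cl}A'$ is surjective. Then a class $d$ is affine-trivial if and only if $\pi^*d$ is, and $\pi^*$ induces an isomorphism*
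$$\operatorname{ACl}A\cong\operatorname{ACl}A'.$$

*Proof.* By 2.1.2, $C(A)$ is the preimage of $C(A')$ under $\pi^*$. By surjectivity, $\pi^*C(A)=C(A')$. Consequently
$$d+C(A)\subseteq C(A)\iff\pi^*d+C(A')\subseteq C(A').$$
So the surjection $\operatorname{Cl}A\to\operatorname{ACl}A'$ has kernel $G(A)$. $\square$

**Corollary 2.2.2** ([B1, 3.2.4, 3.3.4, 3.3.5]). *Let $A'=A[T_1,\dots,T_m]$, or more generally let $A'=\operatorname{Sym}M$ for a finitely generated projective $A$-module $M$. Then $\operatorname{ACl}A\cong\operatorname{ACl}A'$. In particular, all hypersurfaces in $\operatorname{Spec}A'$ have affine complement if and only if this holds in $\operatorname{Spec}A$.*

*Proof.* The ring $A'$ is a normal noetherian domain and is faithfully flat over $A$. We recall the classical argument for the surjectivity of $\pi^*$.

The localization $A'\otimes_AK$ is factorial, so $\operatorname{Cl}A'$ is generated by the primes $\mathfrak P$ of height one with $\mathfrak p=\mathfrak P\cap A\ne0$. The ring $A'/\mathfrak pA'=\operatorname{Sym}_{A/\mathfrak p}(M/\mathfrak pM)$ is a domain. Hence $\mathfrak pA'$ is a nonzero prime contained in $\mathfrak P$, and so it equals $\mathfrak P$. By 1.2.1, $\mathfrak P=\pi^*\mathfrak p$ as divisors. Now apply 2.2.1. $\square$

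This completes the proof of the main theorem. The method also decides the question for a single hypersurface in $\operatorname{Spec}A[T]$. By the proof just given, every effective divisor there has the form $\pi^*D+(s)$ with $0\neq s\in L(\pi^*D)=L(D)[T]$.

**Corollary 2.2.3.** *Let $0\ne s=\sum s_iT^i\in L(D)[T]$. Then $\pi^*D+(s)$ has affine complement in $\operatorname{Spec}A[T]$ if and only if $D+(s_i)$ has affine complement in $X$ for every nonzero coefficient $s_i$.*

*Proof.* By (3) we have $S(\pi^*D)=S(D)[T]$. A polynomial is nilpotent exactly when all its coefficients are, so the claim follows from 2.1.1. $\square$

## 3 Affineness and superheight one

We turn to the second question. The test ring below is the one used in [B1, 4.2.1] and [B3, Theorem 3.1]. There it is reached through the theorem on irreducible components, Chevalley's theorem on finite morphisms and a limit argument. Choosing a suitable prime ideal at the outset merges these steps. The device is the noetherian induction from the usual proof of Chevalley's theorem [EGA II, 6.7.1].

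### 3.1 Krull domains as test rings

We use the following standard results.

- A noetherian scheme is affine if and only if $H^1$ vanishes on all coherent sheaves (Serre; [H, III.3.7]).
- The normalization of a noetherian domain is a Krull domain (Mori–Nagata; [N, 33.10]).
- Localizations of Krull domains, and finite intersections of Krull domains in a field, are Krull domains. A height one prime $\mathfrak P$ of a Krull domain $B$ is divisorial, so $q\mathfrak P\subseteq B$ for some fraction $q\notin B$ [Bou, Ch. VII, §1].

**Theorem 3.1.1** ([B1, 4.2.1]). *Let $A$ be a noetherian ring and $\mathfrak a$ an ideal. Then $U=D(\mathfrak a)$ is affine if and only if, for every homomorphism from $A$ to a Krull domain $B$, the ideal $\mathfrak aB$ is the unit ideal or lies in a prime of height at most one.*

*Proof.* Suppose that $U$ is affine. Then so is its preimage $D(\mathfrak aB)$. If this preimage contains all primes of height at most one, its ring of sections is $B$, and 1.1.1 gives $\mathfrak aB=B$.

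Suppose that $U$ is not affine. For a finitely generated $A$-module $M$ put $H(M)=H^1(U,\widetilde M)$. Every coherent sheaf on $U$ comes from such a module, so some $H(M)$ is nonzero. The functor $H$ is exact in the middle. A prime filtration of $M$ therefore yields a prime $\mathfrak p$ with $H(A/\mathfrak p)\ne0$.

Choose $\mathfrak p$ maximal with this property and replace $A$ by $A/\mathfrak p$. Now $A$ is a domain with $H(A)\ne0$. By prime filtrations again, $H$ vanishes on all finitely generated torsion modules. Since $U\neq\emptyset$, we can write $\mathfrak a=(f_1,\dots,f_r)$ with $r\geq1$ and all $f_i\ne0$. Let $\bar A$ be the normalization of $A$, and consider the Krull domain
$$B=\bigcap_i\bar A_{f_i}.$$

The nonzero ideal $\mathfrak aB$ lies in no prime $\mathfrak P$ of height one. Otherwise $q\mathfrak P\subseteq B$ would imply $qf_i\in\bar A_{f_i}$ for all $i$, and hence $q\in B$, contrary to the divisoriality of $\mathfrak P$.

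It remains to show that $\mathfrak aB\ne B$. Suppose that $1=\sum f_jg_j$ with $g_j\in B$. Choose $n$ such that all $f_i^ng_j$ lie in $\bar A$. These elements generate a finite $A$-algebra $A_1\subseteq\bar A$, and $g_j\in\bigcap_i(A_1)_{f_i}$. By 1.1.1, $D(\mathfrak aA_1)$ is affine. It is finite over $U$, so
$$H(A_1)=H^1(D(\mathfrak aA_1),\mathcal O)=0.$$
Take $0\ne c\in A$ with $cA_1\subseteq A$. The exact sequence
$$0\longrightarrow A_1\stackrel{c}{\longrightarrow}A\longrightarrow A/cA_1\longrightarrow0$$
ends in a torsion module. It follows that $H(A)=0$, a contradiction. $\square$

## Problems and open questions

The arguments above do not settle the following two problems from the list at the end of [B1] (numbers 3 and 4).

1) Find a practical criterion for a divisor $D$ to be affine-trivial. The rings $S(nD)$, $n\in\mathbf Z$, decide whether $D$ is strongly coaffine. Do they also decide whether it is affine-trivial?

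2) Does a flat extension preserve affine-trivial divisors when the map of class groups is not surjective?
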